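# Honest confidence intervals of optimal length for the change-points of time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a time series whose mean is an arbitrary unknown sequence, and ask for a family of intervals such that, with probability $1-\alpha$, each of them contains a change-point. Known intervals with this guarantee are longer than the classical ones by a factor that grows with the sample size. The classical ones, in turn, require that the number of changes is known or consistently estimated.

We show that the factor can be removed, for dependent errors and in finite samples. If the mean has $q$ changes, an isolated jump of size $d$ receives an interval of length $O(1+d^{-2}\log(q/\alpha))$ under sub-Gaussian errors. An analogous bound holds under mixing and moment conditions.

For Gaussian errors with known covariances and long-run variance $\tau^2$ we determine the optimal length exactly. If $s$ of the $q\to\infty$ changes are weak or close to another change, it is $(4+o(1))\,\tau^2d^{-2}\log(q+s^2)$ for all but a small fraction of the remaining changes. For $s\le\sqrt q$ this cannot be improved even if the number and the sizes of the changes are known.

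**Keywords:** simultaneous confidence intervals, multiple change-points, mixing, change in mean, exact constant

**AMS Subject Classification:** 62G15, 62M10, 62C20

## 1 Introduction

Confidence intervals for a change-point are well understood when the series is known to contain exactly one change. Hušková and Kirch [12] obtained them for dependent errors by a block bootstrap, and assessed them by their coverage and their length. In applications the number of changes is unknown, and some changes may be too small to be found. In this paper we determine how short the intervals can be if their coverage must not rest on any assumption about the mean.

We work with the location model
$$X(i)=f(i)+e(i),\qquad 1\le i\le n,\tag{1.1}$$
where $f\in\mathbb R^n$ is arbitrary. An index $m$ is a *change-point* if its *jump* $d=f(m+1)-f(m)$ is not zero. Its *spacing* $\Delta$ is the distance to the nearest other change-point, to $0$ or to $n$. The number of change-points is $q$.

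An interval $(a,b]=\{a+1,\dots,b\}$ has length $b-a$, and we say that it *contains* the change-point $m$ if $a<m<b$. It is *correct* if it contains a change-point, that is, if $f$ is not constant on it. A procedure reports a family of intervals. It is *honest* if
$$P_f(\text{all reported intervals are correct})\ge1-\alpha\qquad\text{for every }f\in\mathbb R^n.\tag{1.2}$$

The literature falls into two groups. The first calibrates a change-point estimator by its limit distribution or by a bootstrap; see Antoch et al. [1], Hušková and Kirch [12], Cho and Kirch [4] and Cai and Zhou [3]. Siegmund [19] and Verzelen et al. [20] give further constructions for a single change. These intervals have length of order $d^{-2}$ for fixed $q$. Their validity is established when the number of changes is known or all changes are detected, so they come without the guarantee (1.2).

The second group obtains simultaneous guarantees such as (1.2) from multiscale tests; see Frick et al. [7], Fryzlewicz [8], Gavioli-Akilagun and Fryzlewicz [9] and Jang and Walther [13], and for dependent errors Dette et al. [6] and Köhne and Mies [15]. Here the lengths obtained are at best of order $d^{-2}\log(nd^2)$, even if there is only one change. Point estimators do not suffer from this logarithm [5, 20]. Köhne and Mies [15] note that it is unclear whether the rate $d^{-2}$ is attainable beyond Gaussian errors. Jang and Walther [13] pose the critical constant for confidence intervals as an open problem. Error control for reported intervals under independence is also studied by Wei et al. [21].

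We show that the advantages of both groups can be combined. Section 2 gives honest intervals whose length depends on the number of changes instead of the sample size. For independent errors one could approach this by sample splitting, but that device is not available under dependence. Sections 3 and 4 give the exact constant. Section 5 contains the proofs.

For an interval $J$ let $\omega(J)=\max_{I\subset J}|\sum_{i\in I}e(i)|$, the maximum being over subintervals. We use three assumptions of increasing strength.

$(\mathcal A)$ There are an integer $\ell\ge1$ and a nondecreasing function $\phi:[1,\infty)\to(0,\infty)$ with $\phi(2y)\le\sqrt2\,\phi(y)$ such that
$$P\big(\omega(J)>\phi(y)\sqrt x\big)\le1/y$$
for all $y\ge1$, all intervals $J$ and all integers $x\ge\max(\ell,|J|)$.

$(\mathcal B)$ $\;E\exp(v^\top e)\le\exp(\tau^2\|v\|^2/2)$ for all $v\in\mathbb R^n$.

$(\mathcal G)$ The errors are stationary, centered and Gaussian with
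$$\operatorname{cov}(e(0),e(k))=\frac1{2\pi}\int_{-\pi}^{\pi}\cos(kx)\psi(x)\,dx,$$
where $\psi$ is known, even, continuous and positive. Here $\tau^2=\psi(0)$ is the long-run variance, and $\bar\tau^2=\max\psi$.

Neither $(\mathcal A)$ nor $(\mathcal B)$ requires stationarity or knowledge of the dependence structure.

**Example 1.1.**

a) If $E\,\omega(J)^\nu\le K^\nu|J|^{\nu/2}$ for some $\nu\ge2$ and all $J$, then $(\mathcal A)$ holds with $\ell=1$ and $\phi(y)=Ky^{1/\nu}$. This covers the mixing sequences of Theorem 2.2.

b) Linear processes with summable weights and i.i.d. sub-Gaussian innovations satisfy $(\mathcal B)$. Assumption $(\mathcal G)$ implies $(\mathcal B)$ with $\bar\tau$ in place of $\tau$. By Lemma 5.2, $(\mathcal B)$ implies $(\mathcal A)$ with
$$\ell=1,\qquad\phi(y)=40\tau\sqrt{1+\log y}.\tag{1.3}$$

## 2 Honest Intervals and Their Rate of Localization

A *window* is an interval $W=(a,a+H]\subset(0,n]$, where $H\ge4\ell$ is a power of two and $a$ is a multiple of $H/4$. A *small neighbour* of $W$ is a window that intersects $W$ and has length at most $2^{-10}H$. For $0<x\le n$ put
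$$y_x=\frac{40n}{\alpha x}\Big(1+\log\frac nx\Big)^2.\tag{2.1}$$
Theorem 2.1 also holds for the constant choice $y_x=8n/\alpha$, which we use for Theorem 3.2. Define
$$\delta_H=\frac{\phi(y_H)}{\sqrt H},\qquad S_W(k)=\sum_{i=a+1}^k\big(X(i)-\bar X_W\big),\qquad R(W)=\max_{a\le k\le a+H}\frac{|S_W(k)|}{H\delta_H}.$$
The procedure has three steps.

1. Let $\hat q$ be the largest number of pairwise disjoint windows with $R(W)>1$.

2. Call $W$ *eligible* if $R(W)>4$ and $R(W')\le2$ for all small neighbours $W'$ of $W$.

3. For eligible $W$ let $\hat m_W$ be the smallest maximizer of $|S_W|$, and let $\chi$ be the sign of $S_W(\hat m_W)$. Put
$$h_W(r)=\max\big\{\ell,\ \lceil2\delta_H^{-2}\phi(2560\,r/\alpha)^2\rceil\big\},\qquad h=h_W(\hat q).$$
*Accept* $W$ if
$$\chi S_W(\hat m_W)-\chi S_W(k)>2\delta_H|k-\hat m_W|\quad\text{for all }k\in[a,a+H]\text{ with }|k-\hat m_W|\ge h.\tag{2.2}$$
In this case report $J_W=W\cap(\hat m_W-h,\hat m_W+h]$.

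Step 2 is a variant of the narrowest-over-threshold principle of Baranowski et al. [2]. Step 3 checks that the CUSUM process has a sharp peak. We will show that a sharp peak lies near a peak of the noise-free CUSUM process, whatever $f$ is, and that only $O(\hat q)$ such non-random points matter. A union bound over a non-random set of plausible selections is also the basis of the locally simultaneous inference of Zrnic and Fithian [23].

With a sufficiently large numerical constant $C_0$, call a change-point *isolated* if
$$\Delta\ge C_0\ell\qquad\text{and}\qquad d^2\Delta\ge C_0\,\phi(y_\Delta)^2.\tag{2.3}$$

**Theorem 2.1.** *Let $(\mathcal A)$ hold. There is a numerical constant $C$ such that, for every $n$ and every $f\in\mathbb R^n$, the following statements hold together with probability at least $1-\alpha/2$.*

*a) All reported intervals are correct, and $\hat q\le q$.*

*b) Every isolated change-point is contained in a reported interval that contains no other change-point and has length at most*
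$$C\big(\ell+d^{-2}\phi(\hat q/\alpha)^2\big).$$

**Remark 2.1.** Under $(\mathcal B)$ the bound is $C(1+\tau^2d^{-2}(1+\log(q/\alpha)))$, and (2.3) asks for $d^2\Delta$ of order $\tau^2(1+\log(n/(\alpha\Delta)))$. For fixed $\alpha$ this is the order of the detection threshold for independent Gaussian errors [20]. Condition (2.3) concerns one change-point at a time, and $f$ is unrestricted elsewhere.

**Remark 2.2.** Disjoint intervals are obtained by repeatedly keeping the shortest remaining interval and discarding those that intersect it. Assertion b) is preserved, since the proof shows that the interval in b) has length at most $2^{-10}\Delta$.

The next theorem concerns the error class of Hušková and Kirch [12, Theorem 3.1] and requires no knowledge of the error distribution. Let $\ell=\ell_n\to\infty$ with $\ell_n/n\to0$. Let $\hat t$ be the median of
$$(2\ell)^{-1/2}\Big|\sum_{i=1}^{\ell}\big(X(2j\ell+\ell+i)-X(2j\ell+i)\big)\Big|,\qquad0\le j<\lfloor n/(2\ell)\rfloor.$$
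Let $\hat c$ be the smallest number $2^i$, $i\in\mathbb Z$, with $\hat c\ge8\hat t$, and put $\hat c=1$ if $\hat t=0$.

**Theorem 2.2.** *Let the errors be strictly stationary and centered, with long-run variance $\tau^2>0$ and strong mixing coefficients $\alpha_e(k)$. Assume that, for some $\nu>4$ and $\gamma>0$,*
$$E|e(0)|^{\nu+\gamma}<\infty,\qquad\sum_{k\ge0}(k+1)^{\nu/2-1}\alpha_e(k)^{\gamma/(\nu+\gamma)}<\infty.$$
*Run the procedure with $\phi(y)=\hat c\,y^{1/4}$.*

*a) There is an $n_0$, not depending on $f$, such that (1.2) holds for $n\ge n_0$.*

*b) Suppose $q\ell_n/n\to0$. For large $n$, with probability at least $1-\alpha$, all reported intervals are correct and every change-point with $\Delta\ge C\ell_n$ and $d^2\Delta\ge C\tau^2\sqrt{y_\Delta}$ is contained in a reported interval of length at most $C(\ell_n+\tau^2d^{-2}\sqrt{q/\alpha})$. Here $C$ is a numerical constant.*

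**Remark 2.3.** In the model of [12], with one change at $\lfloor n\vartheta\rfloor$ and $nd_n^2\to\infty$, the length is $O(\ell_n+d_n^{-2})$. Here $\ell_n$ may grow arbitrarily slowly. The interval is conservative, unlike the bootstrap interval, but it remains valid when the assumption of a single change is wrong.

## 3 Refined Intervals

We now shorten the intervals by local tests. For $x\in\mathbb R^n$ and $i<j<l$ write
$$Y_x[i,j,l]=\sqrt{\frac{(j-i)(l-j)}{l-i}}\;\big(\bar x_{(j,l]}-\bar x_{(i,j]}\big),\qquad z(y)=\sqrt{2\log(2y)}.$$
Thus $Y_x[i,j,l]$ is the inner product of $x$ with a unit vector. In all asymptotic statements below, $\tau$ and $\psi$ are fixed, $0<\epsilon\le1$ is fixed, and the jumps are bounded. The honesty statements need no such restriction.

Assume first $(\mathcal B)$. Run the procedure of Section 2 with (1.3) and report its intervals. For every accepted $W$ and every power of two $r$ with $\hat q\le r\le2n$, put
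$$h=h_W(r),\qquad M=\lceil1+\log(r/\alpha)\rceil,\qquad u=\lceil h/M\rceil.$$
For all multiples $k,g$ of $u$ with $|k-\hat m_W|\le h$ and $0<g\le h$, report also $(k-g,k+g]$ if it lies in $(0,n]$ and
$$|Y_X[k-g,k,k+g]|>\tau\,z(3200\,rM^2/\alpha).\tag{3.1}$$

**Theorem 3.1.** *Under $(\mathcal B)$ this procedure is honest for every $n$. If $q/\alpha\to\infty$, then with probability at least $1-\alpha-o(1)$ all reported intervals are correct and at least a fraction $1-\epsilon$ of the isolated change-points are contained in reported intervals of length at most*
$$(8+\epsilon)\,\tau^2d^{-2}\log(q/\alpha).$$

The constant 8 is optimal in the worst case, but it can be halved for most signals. The following heuristic explains why. An interval of length $L$ around an apparent jump can be wrong in two ways.

- The jump may lie just outside the interval. This alternative is at Kullback–Leibler distance $d^2L/(4\tau^2)$, and it must be excluded at each of the $q$ changes.
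- The jump may consist of two half steps, one at each end of the interval. This alternative is at distance only $d^2L/(8\tau^2)$. However, the number $s$ of such places can be bounded from the data up to an error of about $\sqrt q$.

Equating the two distances to $\log q$ and $\log(s+\sqrt q)$ suggests $L\approx4\tau^2d^{-2}\log(q+s^2)$.

To achieve this, assume $(\mathcal G)$. Let $e'$ be a simulated independent copy of $e$, let $\kappa^2=40/\epsilon$, and put
$$X'=X+\kappa e',\qquad X''=X-e'/\kappa.$$
These vectors are independent. This is the randomization device of Rasines and Young [17] and Leiner et al. [16].

1. Apply Section 2 to $X'$, with $y_x=8n/\alpha$ and with $\bar\tau\sqrt{1+\kappa^2}$ in place of $\tau$ in (1.3). Report the intervals $J_W$. If there are none, stop.

2. Let $M=\lceil1+\log\hat q\rceil$. For each accepted $W$ write $J_W=(a,b]$ and $u=\lceil(b-a)/M\rceil$. A *candidate* is a triple $(W,k,g)$ in which $k$ and $g>0$ are multiples of $u$ with $a<k-g$ and $k+g<b$. Put
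$$Y_0=Y_{X''}[k-g,k,k+g],\qquad Y_-=Y_{X''}[a,k,k+g],\qquad Y_+=Y_{X''}[k-g,k,b].$$
Let $\sigma_0,\sigma_-,\sigma_+$ be their standard deviations given $X'$, which are known.

3. With $\xi_-=Y_f[a,k-g,k]$, $\xi_+=Y_f[k,k+g,b]$ and $G(x)=\int_0^1(1-\cos tx)\,dt$, consider
$$\Theta=\sum_{\text{candidates}}G(\xi_-/\tau)\,G(\xi_+/\tau).$$
Expand each term into an integral of cosines of linear forms $v^\top f$. Let $\hat\Theta$ be obtained by replacing each $\cos(v^\top f)$ with $\exp(\tfrac12\operatorname{var}(v^\top X''))\cos(v^\top X'')$. With the constant $C_1$ of Lemma 5.4 put
$$\hat s=1+49\Big(\max(\hat\Theta,0)+M^2\sqrt{6C_1\hat q/\alpha}\Big).$$

4. Report $(k-g,k+g]$ if
$$|Y_\pm|>\tau+\sigma_\pm\,z(480\,\hat qM^2/\alpha)\ \text{ for both signs},\qquad\text{and}\qquad|Y_0|>\sigma_0\,z(6\hat s/\alpha).\tag{3.2}$$

Estimating the number of relevant hypotheses before a Bonferroni correction is a classical idea; see Hochberg and Benjamini [11]. The cosine estimator follows Jin [14].

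Fix any sequence $\rho_n\to\infty$. Call a change-point *separated* if $d^2\Delta\ge\rho_n\log n$, which is the analogue of condition (2.1) in [12]. Let $s$ be the number of change-points that are not separated. The procedure uses none of $q$, $s$ and $\rho_n$.

**Theorem 3.2.** *Under $(\mathcal G)$ this procedure is honest for every $n$. If $\alpha$ is fixed and $q\to\infty$, then with probability at least $1-\alpha-o(1)$ all reported intervals are correct and at least a fraction $1-\epsilon$ of the separated change-points are contained in reported intervals of length at most*
$$(4+\epsilon)\,\tau^2d^{-2}\log(q+s^2).$$

## 4 Lower Bounds

In this section procedures may be randomized, and $d=d_n\neq0$ is bounded.

**Theorem 4.1.** *Let $(\mathcal G)$ hold.*

*a) Let $q\to\infty$, $0\le s\le q$ and $d^2n\ge2\rho_nq\log n$. There are prior distributions for $f$ with the following two properties.*

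- *With probability tending to one, $f$ has at most $q$ change-points, at most $s$ of them are not separated, and at least $q/3$ are separated, with jumps $\pm d$.*
- *For every procedure, the probability tends to zero that all reported intervals are correct and more than $\epsilon q$ separated change-points are contained in reported intervals of length at most*
$$(4-\epsilon)\,\tau^2d^{-2}\log(q+s^2).$$

*If $s^2\le q$, the number of changes and the levels of $f$ are non-random under these priors.*

*b) Let $\alpha\to0$ and $L=(8-\epsilon)\tau^2d^{-2}\log(1/\alpha)$. Let $f$ have a change-point $m$ with jump $d$ and spacing at least $3L$. For every honest procedure, the probability that $m$ is contained in a reported interval of length at most $L$ tends to zero.*

**Remark 4.1.** Theorems 3.2 and 4.1 a) match for all $s$. For $s\le\sqrt q$ the optimal length is $4\tau^2d^{-2}\log q$ to first order, and it is the same when the number and the sizes of the changes are known. So honesty costs nothing in this range. Its cost then rises to a factor of two at $s\asymp q$.

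Since Gaussian white noise satisfies $(\mathcal B)$, the constant in Theorem 3.1 cannot be improved when $\alpha$ is fixed and $s\asymp q$, nor when $q$ is bounded and $\alpha\to0$.

**Remark 4.2.** Several questions remain open. Under $(\mathcal B)$ alone and for $s=0$, we only know that the optimal constant lies between 4 and 8. For the longest of the intervals, Theorem 2.1 gives the order but not the constant. Finally, the numerical constants in Section 2 were chosen for short proofs and are far too large for practical use. In particular, we do not attain the sharp detection constant of [13].

## 5 Proofs

A superscript $f$ or $e$ indicates that a statistic is computed from $f$ or $e$ instead of $X$. Both choices of $y_x$ are nonincreasing and satisfy $y_{x/2}\le8y_x$. Hence
$$\sqrt2\,\delta_H\le\delta_{H/2}\le4\delta_H.\tag{5.1}$$

**Lemma 5.1.** *Let $\mathcal V$ be a family of windows none of which is a small neighbour of another, and let $r$ be the largest number of pairwise disjoint members. Then $|\mathcal V|\le80r$, and each point lies in at most 40 members.*

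**Proof.** Intersecting members have length ratio at most $2^9$, and a point lies in at most four windows of each length. This gives the second claim. A window of length $H$ intersects at most eight windows of each length $H'\ge H$. Repeatedly choose a shortest remaining member and remove all members that intersect it. Each step removes at most 80 members, and the chosen members are disjoint. ∎

**Proof of Theorem 2.1.**

*Step 1: a global bound.* Let $\mathcal E_0$ be the event that $\omega(W)\le H\delta_H$ for all windows. There are at most $4n/H$ windows of length $H$, so $(\mathcal A)$ gives
$$P(\mathcal E_0^c)\le\sum_H\frac{4n}{Hy_H}\le\frac\alpha4.$$
For the choice (2.1) we used $\sum_{j\ge0}(1+j\log2)^{-2}<2.5$.

With $t=(k-a)/H$ we have $S^e_W(k)=(1-t)\sum_{a<i\le k}e(i)-t\sum_{k<i\le a+H}e(i)$. Therefore, on $\mathcal E_0$,
$$|S_W^e(k)|\le H\delta_H,\qquad|\bar e_W|\le\delta_H,\qquad|R(W)-R^f(W)|\le1.$$
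In particular every window with $R(W)>1$ contains a change-point, so $\hat q\le q$.

Define the non-random family
$$\mathcal D=\{W:\ R^f(W)>3,\ \ R^f(W')\le3\text{ for all small neighbours }W'\text{ of }W\}.$$
Let $q_0$ be its largest number of disjoint members. By Lemma 5.1, $|\mathcal D|\le80q_0$. On $\mathcal E_0$, every eligible window belongs to $\mathcal D$, and every member of $\mathcal D$ has $R(W)>1$. Thus $q_0\le\hat q\le q$.

*Step 2: bounds at non-random points.* For $W\in\mathcal D$ and $\chi=\pm1$ let $m^*=m^*(W,\chi)$ be the smallest maximizer of $\chi S_W^f$, and let $h_0=h_W(q_0)$. Let $\mathcal E_1$ be the event that, for all these pairs and all $i\ge0$, both intervals
$$J=(m^*,m^*+2^{i+1}h_0]\cap(0,n]\qquad\text{and}\qquad J=(m^*-2^{i+1}h_0,m^*]\cap(0,n]$$
satisfy $\omega(J)\le2^ih_0\delta_H$.

With $y=2560q_0/\alpha$,
$$\frac{2^ih_0\delta_H}{\sqrt{2^{i+1}h_0}}\ge2^{i/2}\phi(y)\ge\phi(2^iy).$$
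Hence $P(\mathcal E_1^c)\le160q_0\cdot2\sum_i2^{-i}/y=\alpha/4$.

From now on we work on $\mathcal E=\mathcal E_0\cap\mathcal E_1$. The sum of the errors between $m^*$ and $k$ is at most $\delta_H\max(|k-m^*|,h_0)$ in absolute value. Since $|\bar e_W|\le\delta_H$,
$$|S_W^e(k)-S_W^e(m^*)|\le2\delta_H\max(|k-m^*|,h_0),\qquad a\le k\le a+H.\tag{5.2}$$

*Step 3: correctness.* Let $W$ be accepted with sign $\chi$. Then $\chi S^f_W(\hat m_W)>3H\delta_H>0$, so $a<m^*<a+H$. As $m^*$ is the smallest maximizer,
$$\chi\big(f(m^*)-\bar f_W\big)>0\ge\chi\big(f(m^*+1)-\bar f_W\big).$$
So $m^*$ is a change-point.

Suppose that $|\hat m_W-m^*|\ge h_W(\hat q)$, and recall that $h_W(\hat q)\ge h_0$. Then (2.2), the maximality of $m^*$ and (5.2) give the contradiction
$$2\delta_H|\hat m_W-m^*|<\chi S_W(\hat m_W)-\chi S_W(m^*)\le\chi S^e_W(\hat m_W)-\chi S^e_W(m^*)\le2\delta_H|\hat m_W-m^*|.$$
Hence
$$|\hat m_W-m^*(W,\chi)|<h_W(\hat q),\tag{5.3}$$
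and $J_W$ contains $m^*$. This proves a).

*Step 4: length.* Let $m$ be isolated, and let $H=H(m)$ be the smallest window length with $32\delta_H\le|d|$. If $C_0$ is large enough, (2.3) and the doubling properties of $\phi$ and $y_x$ show that $H$ exists and that $H\le2^{-10}\Delta$. By (5.1),
$$32\delta_H\le|d|<128\delta_H,\tag{5.4}$$
where the upper bound holds unless $H$ is the smallest of all window lengths.

Fix a window $W=W(m)$ of length $H$ whose midpoint is within $H/8$ of $m$. Neither $W$ nor its small neighbours contain another change-point. With $\chi=-\operatorname{sign}d$, the function $\chi S_W^f$ is a tent with peak at $m$. Its slopes are at least $3|d|/8\ge12\delta_H$ in absolute value, and its height is at least $15H|d|/64$. Thus $R(W)\ge6.5$, and $S_W(\hat m_W)$ has sign $\chi$.

If $W'$ is a small neighbour, then $\delta_{|W'|}\ge32\delta_H$. So $R^f(W')\le|d|/(4\delta_{|W'|})\le1$ by (5.4), and $R(W')\le2$. Therefore $W$ is eligible, and $m^*(W,\chi)=m$.

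By (5.2),
$$\chi S_W(m)-\chi S_W(k)\ge12\delta_H|k-m|-2\delta_H\max(|k-m|,h_0).$$
Taking $k=\hat m_W$ gives
$$|\hat m_W-m|\le h_0/6.\tag{5.5}$$
If $x=|k-\hat m_W|\ge h_W(\hat q)$, then $\frac56x\le|k-m|\le\frac76x$. Hence
$$\chi S_W(\hat m_W)-\chi S_W(k)\ge\chi S_W(m)-\chi S_W(k)\ge\big(10-\tfrac73\big)\delta_Hx>2\delta_Hx.$$
So $W$ is accepted, and $J_W$ contains $m$.

The length of $J_W$ is at most $\min(H,2h_W(\hat q))$. If $H$ is the smallest window length, this is less than $8\ell$. Otherwise (5.4) and the doubling property of $\phi$ give the bound in b). ∎

**Proof of Theorem 2.2.** Under the stated conditions $E|\sum_{i\le x}e(i)|^\nu=O(x^{\nu/2})$, by Yokoyama [22, Theorem 1]. The same order holds for the maximal partial sum, by Serfling [18]. The partial sums also satisfy Donsker's theorem, by Herrndorf [10].

By uniform integrability, $x^{-2}E\,\omega((0,x])^4$ converges to $\tau^4$ times the fourth moment of the range of a Wiener process on $[0,1]$. By Doob's inequality this moment is at most $16\cdot(4/3)^4\cdot3<4^4$. So for large $n$, assumption $(\mathcal A)$ holds with $\ell=\ell_n$ and $\phi(y)=4\tau y^{1/4}$.

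Let $c^*$ be the smallest power of two that is at least $4\tau$. For $\phi(y)=2^ic^*y^{1/4}$ with $i\ge0$, every probability bound in Steps 1 and 2 above improves by the factor $16^{-i}$. Hence the conclusions of Theorem 2.1 hold for all these functions at once, except with probability $\frac{16}{15}\cdot\frac\alpha2$.

Each of the numbers defining $\hat t$ has the form $|\mu_j+\zeta_j|$, with $\mu_j$ non-random and $\zeta_j$ identically distributed and asymptotically $N(0,\tau^2)$. Thus
$$\limsup_n\ \sup_\mu P(|\mu+\zeta_j|\le\tau/2)<0.39.$$
Since $\sum\alpha_e(k)<\infty$, the fraction of indices with $|\mu_j+\zeta_j|\le\tau/2$ has variance $O(\ell_n/n)$, uniformly in $f$. So $P(\hat c\ge c^*)\to1$ uniformly in $f$, which proves a).

If $q\ell_n/n\to0$, then $\mu_j=0$ for all but a vanishing fraction of the indices. Moreover $\lim P(|\zeta_j|\le\tau)>0.68$. The same variance bound gives $P(\hat c\le16\tau)\to1$, and b) follows from Theorem 2.1 b). ∎

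We need two further lemmas before turning to Section 3.

**Lemma 5.2.** *Assumption $(\mathcal B)$ implies $(\mathcal A)$ with (1.3).*

**Proof.** Extend $J$ to an interval whose length is a power of two less than $2x$, bisect repeatedly, and intersect the pieces with $J$. At depth $i$ there are at most $2^i$ pieces, each of length at most $2^{1-i}x$. By $(\mathcal B)$, the probability that the error sum over some piece, at some depth $i$, exceeds $2\tau\sqrt{2^{-i}x(\log y+2i+2)}$ in absolute value is at most
$$\sum_i2^{i+1}\exp(-2i-2)/y<1/y.$$
Every subinterval of $J$ is a disjoint union of at most two pieces of each depth. Outside the exceptional event,
$$\omega(J)\le4\tau\sqrt{x(1+\log y)}\sum_{i\ge0}2^{-i/2}\sqrt{2i+2},$$
and the last sum is less than 10. ∎

**Lemma 5.3.** *Let $T(p)$ be the $n\times n$ Toeplitz matrix with continuous even symbol $p$. Let $v$ be a step vector with a bounded number of nonzero steps whose lengths tend to infinity. Then $v^\top T(p)v=(p(0)+o(1))\|v\|^2$.*

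**Proof.** For a trigonometric polynomial the matrix is banded, and the error is $O(\|v\|_\infty^2)=o(\|v\|^2)$. The general case follows by uniform approximation, since $\|T(p)\|\le\sup|p|$. ∎

**Proof of Theorem 3.1.** On $\mathcal E$, (5.3) shows that every interval tested for a given $r$ satisfies $|k-m^*(W,\chi)|\le2h_W(r)$ for some $W\in\mathcal D$ and some sign $\chi$. These intervals form a non-random family with at most $160q_0\cdot5M\cdot M$ members. Only values $r\ge q_0$ are used.

For an interval that is not correct, (3.1) has probability at most $\alpha/(3200rM^2)$. Summing over the family and over the powers of two $r\ge q_0$ gives at most $\alpha/2$. Together with $P(\mathcal E^c)\le\alpha/2$, this proves honesty.

Let $Q=\log(q/\alpha)$, let $m$ be isolated, and let $L=(8+\epsilon)\tau^2Q/d^2$. Then $L\to\infty$. If $H(m)\le L$, the interval $J_{W(m)}$ is already short enough on $\mathcal E$.

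Otherwise both inequalities in (5.4) hold, and $\Delta>L$. Take $W=W(m)$ and the power of two $r\in[q,2q)$. Then $L\le h_W(r)=O(L)$, and so $u=o(L)$. Let $k$ be a multiple of $u$ nearest to $m$, and let $g$ be the largest multiple of $u$ with $2g\le L$. This choice is non-random, and by (5.5) the interval is tested on $\mathcal E$. We have
$$Y_f[k-g,k,k+g]^2=(1-o(1))\,d^2L/4=(2+\epsilon/4-o(1))\,\tau^2Q,$$
whereas the square of the threshold in (3.1) is $(2+o(1))\tau^2Q$.

By $(\mathcal B)$, the probability that (3.1) fails tends to zero, uniformly in $m$. Markov's inequality, applied to the fraction of failures, completes the proof. ∎

In the next lemma and proof, all probabilities for $X''$ are conditional on $X'$. The covariance matrix of $X''$ is $(1+\kappa^{-2})T(\psi)$, of norm at most $2\bar\tau^2$. Lemma 5.1 applies to the eligible windows. Hence there are at most $80\hat qM^2$ candidates, and each point lies in at most 40 of the intervals $J_W$.

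**Lemma 5.4.** *Let $C_1=2\cdot10^5(\bar\tau/\tau)^2\exp(4\bar\tau^2/\tau^2)$. For every $f$,*
$$E\hat\Theta=\Theta\qquad\text{and}\qquad\operatorname{var}\hat\Theta\le C_1M^4\hat q.$$

**Proof.** Unbiasedness follows from $E\cos(v^\top X'')=\exp(-\frac12\operatorname{var}(v^\top X''))\cos(v^\top f)$.

The expansion in step 3 is
$$(1-\cos x)(1-\cos x')=1-\cos x-\cos x'+\tfrac12\cos(x+x')+\tfrac12\cos(x-x').$$
The vectors $v$ that occur are supported in $J_W$. They have norm at most $\sqrt2/\tau$, because $\xi_-$ and $\xi_+$ have disjoint supports. So the term of $\hat\Theta$ belonging to one candidate has gradient of norm at most $3\sqrt2\,\tau^{-1}\exp(2\bar\tau^2/\tau^2)$.

Each coordinate enters at most $40M^2$ terms. By the Cauchy–Schwarz inequality,
$$\|\nabla\hat\Theta\|^2\le40M^2\cdot80\hat qM^2\cdot18\,\tau^{-2}\exp(4\bar\tau^2/\tau^2).$$
The Gaussian Poincaré inequality $\operatorname{var}\hat\Theta\le2\bar\tau^2E\|\nabla\hat\Theta\|^2$ gives the claim. ∎

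**Proof of Theorem 3.2.**

*Honesty.* The intervals $J_W$ are correct except with probability $\alpha/2$, by Theorem 2.1.

Call a candidate *ambiguous* if $\min(|\xi_-|,|\xi_+|)>\tau$, and let $s^*$ be the number of ambiguous candidates. We have $G(x)=1-x^{-1}\sin x\ge0$, and $G(x)>1/7$ for $|x|\ge1$. Thus $s^*\le49\Theta$. By Lemma 5.4 and Chebyshev's inequality, $\hat s\ge s^*$ except with probability $\alpha/6$.

Now consider a candidate for which $f$ is constant on $(k-g,k+g]$. Then $EY_0=0$. With $A=k-g-a$, direct calculation gives
$$EY_-=\xi_-\sqrt{A/(A+2g)}.$$
So $|EY_-|\le|\xi_-|$, and in the same way $|EY_+|\le|\xi_+|$.

If this candidate is not ambiguous, one of $Y_-,Y_+$ has mean at most $\tau$ in absolute value. It is then reported with probability at most $\alpha/(480\hat qM^2)$. All such candidates together contribute at most $\alpha/6$.

If it is ambiguous and $\hat s\ge s^*$, a report requires $|Y_0|>\sigma_0z(6s^*/\alpha)$. All such candidates together contribute at most $\alpha/6$. The four error probabilities add up to $\alpha$.

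*Length.* Fix an outcome of $X'$ in the event $\mathcal E$ of the first step. For large $n$ every separated change-point is isolated. If $\log\hat q\le\sqrt{\log q}$, the intervals from Theorem 2.1 b) are already short enough. So assume $\log\hat q>\sqrt{\log q}$. All $o(1)$ terms below are uniform over such outcomes and over separated $m$.

Suppose an eligible window $W$ contains a separated change-point $m$. It intersects $W(m)$, and $R(W(m))>2$, so $W(m)$ is not a small neighbour of $W$. Thus $|W|<2^{10}H(m)\le\Delta$, and $W$ contains no other change-point. Consequently at most $40s$ of the intervals $J_W$ contain two or more change-points.

If $J_W=(a,b]$ contains at most one change-point, then $f$ is constant on $(a,k]$ or on $(k,b]$. In that case $G(\xi_-/\tau)G(\xi_+/\tau)=0$. Since $G\le2$, we get $\Theta=O(M^2\min(s,\hat q))$. By Lemma 5.4, with probability tending to one,
$$\hat s\le M^3\big(\min(s,\hat q)+\sqrt{\hat q}\big).$$
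Put $\hat Q=\log(\hat q+\min(s,\hat q)^2)$, so that $\log\hat q\le\hat Q\le\log(q+s^2)$. It follows that
$$z(6\hat s/\alpha)^2\le(1+o(1))\hat Q,\qquad z(480\hat qM^2/\alpha)^2\le(2+o(1))\hat Q.\tag{5.6}$$

Let $m$ be separated and $W=W(m)$. By (5.5), both ends of $J_W$ are at distance at least $\min(3H/8,\,5h_W(\hat q)/6)$ from $m$. We have $\delta_H\le|d|/32$, $\phi(y)^2\ge\kappa^2\tau^2\log y$ and $y_H\ge\hat q$. Hence this distance is at least $2\kappa^2\tau^2d^{-2}\log\hat q$. On the other hand $|J_W|=O(d^{-2}\log\hat q)$ by Theorem 2.1 b), so $u=o(d^{-2}\log\hat q)$.

Let $k$ be a multiple of $u$ nearest to $m$, and let $g$ be the largest multiple of $u$ with $2g\le(4+\epsilon)\tau^2d^{-2}\hat Q$. Eventually $g\le6\tau^2d^{-2}\log\hat q$. Thus $(W,k,g)$ is a candidate, and $g\le6\kappa^{-2}\min(k-a,b-k)$. As $m$ is the only change-point in $J_W$,
$$(EY_0)^2=(1+\epsilon/4-o(1))\,\tau^2\hat Q,\qquad(EY_\pm)^2\ge\frac{2(1+\epsilon/4)-o(1)}{1+6\kappa^{-2}}\,\tau^2\hat Q.$$

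By Lemma 5.3, the three variances converge to $(1+\kappa^{-2})\tau^2$. The choice $\kappa^2=40/\epsilon$ gives
$$(1+6\kappa^{-2})(1+\kappa^{-2})<1+\epsilon/4.$$
By (5.6), each of the three means therefore exceeds its threshold in (3.2), in absolute value, by a positive multiple of $\hat Q^{1/2}$. So the interval is reported with probability tending to one. It contains $m$ and has the required length. Markov's inequality completes the proof. ∎

**Proof of Theorem 4.1.** Let $\eta>0$ be small, depending only on $\epsilon$. Choose an even trigonometric polynomial $p\ge1/\psi$ with $p(0)\le(1+\eta)/\tau^2$, and put $\Pi=T(p)$. The Cauchy–Schwarz inequality in the frequency domain gives
$$(v^\top x)^2\le\big(x^\top T(\psi)x\big)\big(v^\top\Pi v\big)\qquad\text{for all }v,x.$$
Hence $T(\psi)-\Pi^{-1}$ is positive semidefinite. A randomized procedure can add independent Gaussian noise, so we may assume that the errors have covariance matrix $\Pi^{-1}$. The matrix $\Pi$ is banded, and by Lemma 5.3 the step vectors $v$ used below satisfy
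$$v^\top\Pi v\le(1+\eta+o(1))\,\|v\|^2/\tau^2.\tag{5.7}$$

*a) The prior.* Let $L=(4-\epsilon)\tau^2d^{-2}\log(q+s^2)$, $u=\lfloor\eta L\rfloor$ and $B=\lceil\eta^{-2}\rceil$. Divide $(0,n]$ into $\lfloor q/2\rfloor$ blocks of nearly equal length. At the centre of each block place a grid of $B$ points with mesh $u$. The grids have length $O(L)=o(n/q)$.

The signal passes between the levels $0$ and $d$ once in each block, independently across blocks, as follows.

- With probability $1-\beta$ it makes a single jump at a uniformly chosen grid point.
- With probability $\beta$ it makes two jumps of half the size at a uniformly chosen pair of grid points.

Here $\beta=0$ if $s^2\le q$, and $\beta=s/(4q)$ otherwise. For large $n$ the separated change-points are exactly the single jumps. The first property follows from the law of large numbers.

*Reduction to posterior error probabilities.* Since $\Pi$ is banded, the configurations of the blocks are also independent under the posterior. Let $\gamma_j$ be the posterior probability that some reported interval inside block $j$ is not correct, given the data and the randomization. All reported intervals are correct with posterior probability at most $\prod_j(1-\gamma_j)$. Hence
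$$P\Big(\text{all reported intervals are correct},\ \sum_j\gamma_j\ge\log q\Big)\le1/q.\tag{5.8}$$

Call a block with a single jump *regular* if:

(i) the jump is at distance more than $L$ from both ends of the grid;

(ii) the true configuration has posterior probability at least $1/\log q$;

(iii) $|v^\top\Pi e|\le\eta\log q$ for every change $v$ of the signal that replaces the configuration of this block by another one.

Condition (i) fails for a fraction at most $5\eta$ of the grid points. Condition (ii) fails with probability at most $B^2/\log q$, because there are at most $B^2$ configurations. Condition (iii) fails with probability $o(1)$, because $\operatorname{var}(v^\top\Pi e)=v^\top\Pi v=O(\log q)$. So, with probability tending to one, at most $\epsilon q/2$ blocks with a single jump are not regular.

*Short intervals have large posterior error.* Let the jump $m$ of a regular block $j$ be contained in a reported interval $I$ with $|I|\le L$. We find a configuration for which $f$ is constant on $I$. Its posterior probability is that of the true configuration, multiplied by the prior ratio and by $\exp(v^\top\Pi e-\frac12v^\top\Pi v)$.

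If $s^2\le q$, move the jump to the first grid point at or beyond the nearer end of $I$. The prior ratio is one, and $\|v\|^2\le d^2(L/2+u)$. For small $\eta$, (5.7) gives $\frac12v^\top\Pi v\le(1-\epsilon/5)\log q$.

If $s^2>q$, place two half jumps at the closest grid points enclosing $I$. The prior ratio is at least $s/(4qB^2)$, and $\|v\|^2\le d^2(L+2u)/4$. Now (5.7) gives $\frac12v^\top\Pi v\le(1-\epsilon/5)\log s$.

In both cases (ii) and (iii) yield
$$\gamma_j\ge\frac{q^{-1+\epsilon/10-\eta}}{4B^2\log q}\ge q^{-1+\epsilon/20}$$
for small $\eta$ and large $q$. Suppose that more than $\epsilon q$ single jumps are contained in reported intervals of length at most $L$. Apart from an event of probability $o(1)$, we then have
$$\sum_j\gamma_j\ge\tfrac\epsilon2\,q^{\epsilon/20}\ge\log q.$$
The assertion follows from (5.8).

*b)* Use a grid of mesh $u=\lfloor\eta L\rfloor$ through $m$. Every interval of length at most $L$ that contains $m$ lies in one of a bounded number of grid intervals $I'$ with $|I'|\le L+2u$.

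Fix such an $I'$. Let $f'$ equal the average of the two levels at $m$ on $I'$, and let it equal $f$ elsewhere. Let $F$ be the event that some reported interval lies in $I'$. By honesty, $P_{f'}(F)\le\alpha$.

Under $P_f$, the logarithm of $dP_f/dP_{f'}$ is normal with variance equal to twice its mean. By (5.7) the mean is at most $(1-\epsilon/10)\log(1/\alpha)$ for small $\eta$. Therefore
$$P_f(F)\le P_f\Big(\log\frac{dP_f}{dP_{f'}}>\big(1-\tfrac{\epsilon}{20}\big)\log\frac1\alpha\Big)+\alpha^{\epsilon/20}\longrightarrow0.$$
Summing over the intervals $I'$ completes the proof. ∎
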